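\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\con}{/}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\val}{val}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\title[Small matroids with no large independent flat]{The structure of small matroids with no large independent flat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nelson and Norin proved that a balanced direct sum $M_{r,t}$ of $t$ binary projective geometries, which has about $t2^{r/t}$ elements, is a smallest simple rank-$r$ matroid with no $(t+1)$-element independent flat. We show that every such matroid with at most $c_t2^{r/(t-1+\log_32)}$ elements is, apart from a few deleted elements, a projection of a direct sum of $t$ binary projective geometries. The exponent is best possible for every $t$. We also obtain a sequence of exact bounds. The first says that for $r\ge35t$, the smallest example that is not a direct sum of binary projective geometries has $|M_{r+1,t}|-3$ elements.
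\end{abstract}
\maketitle

\section{Introduction}

A \emph{claw} of a matroid is an independent flat, and a \emph{$k$-claw} is one with $k$ elements. For $t\ge1$, let $\cM_t$ be the class of simple matroids with no $(t+1)$-claw. Its basic members are the \emph{$t$-sums}, by which we mean the direct sums of $t$ nonempty binary projective geometries. Write $M_{r,t}$ for the rank-$r$ direct sum of $t$ binary projective geometries, empty ones allowed, with ranks as equal as possible, and let $f(r,t)=|M_{r,t}|$. Nelson and Norin [\ref{nn}] proved the following.

\begin{theorem}\label{old}
Every rank-$r$ matroid in $\cM_t$ has at least $f(r,t)$ elements. For $r\ge2t$, only $M_{r,t}$ attains this bound.
\end{theorem}

We show that $t$-sums account for the members of $\cM_t$ up to an exponential factor above this bound, and we find the exponent at which they cease to do so.

Recall that a matroid $Q$ is a \emph{quotient}, or \emph{projection}, of a matroid $P$ on the same ground set if each flat of $Q$ is a flat of $P$. The simplification of a loopless quotient $Q$ of a $t$-sum $P$ lies in $\cM_t$, since two nonparallel elements from one summand span a third point. Call an element of $Q$ \emph{singular} if it is parallel to another element. A simple matroid is a \emph{$d$-projection of a $t$-sum} if, for some such $P$ and $Q$ with $r(P)-r(Q)=d$, it is a spanning restriction of $Q$ that contains all nonsingular elements. There are fewer than $4^d$ singular elements (Lemma~\ref{singular}), and the $0$-projections are just the $t$-sums.

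Throughout, logarithms are binary unless indicated otherwise, and
\[\theta=\log_32=0.6309\dots,\qquad\tau=t-1+\theta.\]

\begin{theorem}\label{main}
Let $r,t\ge1$ be integers. If $M\in\cM_t$ has rank $r$ and
\[|M|\le2^{(r-155t^4)/\tau},\]
then $M$ is a $d$-projection of a $t$-sum for some $d\le(1-\theta)\log|M|$.
\end{theorem}

In particular, $M$ arises from a quotient of a $t$-sum by deleting at most $|M|^{3/4}$ elements. The hypothesis is best possible up to a factor depending only on $t$. Indeed, replacing one summand by a ternary affine geometry gives matroids with at most $2t\cdot2^{r/\tau}$ elements for which the conclusion fails.

\vskip 5pt
\noindent{\bf Exact bounds.}
We also determine the precise size at which each value of $d$ is first needed.

\begin{theorem}\label{exact}
Let $d,r,t\ge1$ be integers such that
\[r\ge35dt\qquad\text{or}\qquad(1-\theta)r\ge\tau d+156t^5.\]
If $M\in\cM_t$ has rank $r$ and is not an $e$-projection of a $t$-sum for any $e<d$, then
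\[|M|\ge f(r+d,t)-4^d+1.\]
This bound is attained for all such $d,r$ and $t$.
\end{theorem}

Putting $d=0$ in this inequality gives the bound of Theorem~\ref{old}. The coefficients of $r$ and $d$ in the second condition are optimal (see Section~\ref{s:examples}); we have not tried to optimize $35$ or the terms depending only on $t$. The case $d=1$ turns the uniqueness statement of Theorem~\ref{old} into a sharp stability statement.

\begin{corollary}
Let $r\ge35t$. If $M\in\cM_t$ has rank $r$ and is not a direct sum of binary projective geometries, then $|M|\ge f(r,t)+2^{\floor{r/t}}-3$, and this is best possible.
\end{corollary}

Some condition on $r$ is needed, as $\AG(3,3)$ shows for $t=1$.

\vskip 5pt
\noindent{\bf Related work.}
Nelson and Nomoto [\ref{cf}] described the binary members of $\cM_2$. Geelen, Kroeker and Nelson [\ref{gkn}] showed that a matroid of large rank with no large claw, representable over a fixed finite field, has a large flat that is an affine or projective geometry. Ge [\ref{ge}] extended this to matroids excluding a uniform minor. Our hypothesis concerns only the number of elements, and our conclusion describes the whole matroid.

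Projections of projective geometries were studied by Geelen and Nelson [\ref{gn1},\ref{gn2}] in connection with dense minor-closed classes. Lemma~\ref{singular} and the quaternary example in Section~\ref{s:examples} adapt their observations. Lemmas~\ref{split} and~\ref{greedy} develop the contraction argument of [\ref{nn}]. Section~\ref{s:lift} uses two classical ideas: recovering a group from a partial operation, as in Weil's group chunk theorem, and adjoining a point to a bundle of coplanar lines (see [\ref{kahn}]).

\vskip 5pt
Our notation follows Oxley [\ref{oxley}], with $|M|=|E(M)|$. We identify the ground set of a $t$-sum with the disjoint union of sets $V_i-\{0\}$, where $V_1,\dots,V_t$ are binary vector spaces, and say that the elements of $V_i$ have \emph{type} $i$. A matroid $Q$ on this set is a quotient of the $t$-sum if and only if $x+y\in\cl_Q(x,y)$ for all distinct $x,y$ of the same type. If $Q$ is a quotient of $P$, then $r_P(X)-r_Q(X)$ is nondecreasing in $X$, and independent sets of $Q\con X$ are independent in $P\con X$.

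We often use the fact that $\cl(I)\cap\cl(J)=\cl(I\cap J)$ when $I\cup J$ is independent. In particular, if $X\subseteq F$, the set $T$ is independent in $M\con F$, and $T'\subseteq T$, then
\begin{equation}\label{mod}
\cl(X\cup T)\cap\cl(F\cup T')=\cl(X\cup T').
\end{equation}

\section{Projections and Claws}

We begin by bounding the singular part of a quotient.

\begin{lemma}\label{singular}
Let $Q$ be a loopless quotient of a $t$-sum $P$. If $w_1,\dots,w_j$ are independent in $Q$, and $w_l'\ne w_l$ is parallel to $w_l$ for each $l$, then these $2j$ elements are independent in $P$. Hence each union $X$ of nontrivial parallel classes of $Q$ satisfies $2r_Q(X)\le r_P(X)\le2(r(P)-r(Q))$.
\end{lemma}
\begin{proof}
The parallel class of $w_l$ is a flat of $P$ that is disjoint from $\cl_P(w_1,w_1',\dots,w_{l-1},w_{l-1}')$. Disjoint flats of $P$ are skew, which gives the first assertion. Thus $r_P(X)\ge2r_Q(X)$, and so $r_P(X)\le2(r_P(X)-r_Q(X))\le2(r(P)-r(Q))$.
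\end{proof}

Let $F$ be a flat of a simple matroid $M$. The \emph{$F$-classes} are the parallel classes of $M\con F$, and we take them as the elements of $\si(M\con F)$. A \emph{claw over $F$} is a claw of $\si(M\con F)$. A flat $F'\subseteq F$ \emph{splits} an $F$-class if that class contains more than one $F'$-class.

\begin{lemma}\label{split}
Let $M\in\cM_t$, let $F'\subseteq F$ be flats, and let $C_1,\dots,C_s$ be a claw over $F$ with a transversal $T$.
\begin{enumerate}[(a)]
\item The $F'$-classes meeting $T$ form a claw over $F'$. In particular, $T$ is a claw of $M$, and $\si(M\con F)\in\cM_t$.
\item If $s=t$ and $F'\ne F$, then $F'$ splits some $C_i$.
\item If $s=t$, then each $z\in F$ is on a line with an element of $T$ and a second element of the same $F$-class.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\cap C_i=\{y_i\}$. The flat $\cl(F'\cup T)$ lies in $F\cup\bigcup_iC_i$. By \eqref{mod}, it meets $F$ in $F'$ and meets $F\cup C_i$ in $\cl(F'\cup\{y_i\})$. This proves (a). For (b), let $F''\subseteq F$ be a flat covering $F'$. If $F'$ splits no $C_i$, then $C_1,\dots,C_t$ is a claw over $F''$, and adding $F''-F'$ gives a $(t+1)$-claw over $F'$, contrary to (a). For (c), apply (b) to the flats $\varnothing\subset\{z\}$ and the $\{z\}$-classes meeting $T$.
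\end{proof}

\begin{lemma}\label{triangle}
Let $F$ be a flat of $M\in\cM_t$, and suppose that some flat of $\si(M\con F)$ is the direct sum of a triangle and $t-1$ coloops. If $x$ and $y$ lie in distinct classes of this triangle, then $\cl_M(x,y)$ meets its third class.
\end{lemma}
\begin{proof}
Let $I$ consist of $x$, $y$ and one element from each of the $t-1$ coloops. Then $\cl(I)$ is skew to $F$, so it avoids $F$ and meets each $F$-class at most once. Since $I$ is not a claw, $\cl(I)$ has an element in the third class. This element lies in $\cl(x,y)$ by \eqref{mod}.
\end{proof}

A \emph{greedy flag from $F$} is a sequence of flats $F=H_0\subset H_1\subset\dots\subset H_{r(M)-r(F)}=E(M)$ in which each $H_p-H_{p-1}$ is a smallest $H_{p-1}$-class. Its \emph{increments} $c_p=|H_p-H_{p-1}|$ are nondecreasing.

\begin{lemma}\label{greedy}
In a greedy flag of $M\in\cM_t$, if $c_{p+s}<2c_{p+1}$, then the sets $H_{p+j}-H_{p+j-1}$ for $1\le j\le s$ form a claw over $H_p$, and so $s\le t$. In particular, $c_{p+1}\ge2^{\floor{p/t}}$ for all $p$.
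\end{lemma}
\begin{proof}
Each of these sets is a union of $H_p$-classes of size at least $c_{p+1}$, so is a single class. Their union with $H_p$ is a flat of rank $r(H_p)+s$.
\end{proof}

\section{Lifting}\label{s:lift}

In this section we show that the desired structure can be recovered from a suitable contraction. Suppose that $F$ is a flat of $M\in\cM_t$ and that $\si(M\con F)$ is a quotient of a $t$-sum with spaces $\bar V_1,\dots,\bar V_t$. Write $\bar x$ for the $F$-class of $x$, and let $A_i=\{x\in E(M)-F:\bar x\in\bar V_i\}$. We call $F$ \emph{good} if, in addition,
\begin{enumerate}[(G1)]
\item $\si(M\con F)$ has a $t$-claw,
\item $r(E(M)-A_i)\le r(M)-3$ for each $i$, and
\item if $x,y\in A_i$ and $\bar x\ne\bar y$, then $\cl(x,y)$ meets the class $\bar x+\bar y$.
\end{enumerate}
A \emph{model} of $(M,F)$ consists of a $t$-sum $P$ with spaces $V_i$, a loopless quotient $Q$ of $P$, and subspaces $W_i\subseteq V_i$, such that
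\begin{enumerate}[(M1)]
\item $M$ is a spanning restriction of $Q$ containing all nonsingular elements,
\item $\cl_Q(F)=\bigcup_i(W_i-\{0\})$, and this set contains all singular elements, and
\item $A_i=V_i-W_i$, and the $F$-classes in $A_i$ are cosets of $W_i$.
\end{enumerate}

We need a theorem of Crapo [\ref{crapo}]. A set $\cH$ of hyperplanes is a \emph{linear subclass} if, whenever two of its members meet in a flat of corank $2$, all hyperplanes containing that flat are in $\cH$. For each linear subclass $\cH$ of $M$, there is an extension of $M$ by an element $w$, of the same rank, in which a set $X\subseteq E(M)$ spans $w$ if and only if every hyperplane containing $X$ is in $\cH$.

\begin{lemma}\label{lift}
If $F$ is a good flat of $M\in\cM_t$, then $(M,F)$ has a model.
\end{lemma}
\begin{proof}
For $x,y\in A_i$ with $\bar x\ne\bar y$, the line $\cl(x,y)$ is skew to $F$, so it has exactly one element $x\circ y$ in the class $\bar x+\bar y$. Clearly $x\circ y=y\circ x$ and $x\circ(x\circ y)=y$. By (G2), the set $A_i$ has rank at least $3$ in $M\con F$, so $\dim\bar V_i\ge3$.

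\begin{claim}\label{assoc}
If $\bar x,\bar y,\bar z$ are linearly independent in $\bar V_i$, then $(x\circ y)\circ z=x\circ(y\circ z)$.
\end{claim}
\begin{subproof}
Both sides lie in $\cl(x,y,z)$ and in the same $F$-class, so they are equal if $\{x,y,z\}$ is independent in $M\con F$. Otherwise, choose $u\in A_i-\cl(F\cup\{x,y,z\})$. Four applications of the case just proved give
\begin{align*}
((x\circ y)\circ z)\circ u&=(x\circ y)\circ(z\circ u)=x\circ(y\circ(z\circ u))\\
&=x\circ((y\circ z)\circ u)=(x\circ(y\circ z))\circ u,
\end{align*}
and we cancel $u$.
\end{subproof}

\begin{claim}
There is a binary vector space $W_i$ and an identification of $A_i$ with $W_i\times(\bar V_i-\{0\})$ under which $x\mapsto\bar x$ is the second projection and $\circ$ is addition.
\end{claim}
\begin{subproof}
First we choose an element $\sigma(v)$ in each class $v\in\bar V_i-\{0\}$ so that $\sigma(u)\circ\sigma(v)=\sigma(u+v)$ for $u\ne v$. Given such a choice on a subspace $U$, and $e\notin U$, pick $\sigma(e)$ arbitrarily and put $\sigma(e+u)=\sigma(e)\circ\sigma(u)$ for $u\in U-\{0\}$. By~\ref{assoc} this is a valid choice on the span of $U$ and $e$. Let $\Sigma$ be the image of $\sigma$.

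Write $x\approx y$ if $x=y$, or if $\bar x\ne\bar y$ and $x\circ y\in\Sigma$. Each $x$ is related to exactly one element of each class in $A_i$. To see that $\approx$ is transitive, let $x\approx y\approx z$ with $x,y,z$ distinct, so that their classes are distinct. If $\bar x,\bar y,\bar z$ are linearly independent, then $x\circ z=(x\circ y)\circ(y\circ z)\in\Sigma$. Otherwise, choose $u\approx y$ with $\bar u$ outside their span. The first case gives $x\approx u\approx z$, and then $x\approx z$.

Let $W_i$ be the set of equivalence classes, with $\Sigma$ denoted by $0$. This identifies $A_i$ with $W_i\times(\bar V_i-\{0\})$, and $(a,u)\circ(0,v)=(a,u+v)$. Fix $a,b\in W_i$, and write $(a,u)\circ(b,v)=(h(u,v),u+v)$ for $u\ne v$. If $u,v,v'$ are linearly independent, then~\ref{assoc} with third element $(0,v+v')$ gives $h(u,v)=h(u,v')$. As $\dim\bar V_i\ge3$, it follows that $h(u,v)$ does not depend on $v$. By symmetry it does not depend on $u$, so it is a constant, which we call $a+b$. This operation is commutative, is associative by~\ref{assoc}, and satisfies $a+0=a$ and $a+(a+b)=b$. Thus $W_i$ is a binary vector space.
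\end{subproof}

Let $V_i=W_i\oplus\bar V_i$, so $A_i=V_i-W_i$. We add the nonzero vectors of the $W_i$ to $M$ as new elements, one at a time, each in the closure of $F$. This preserves (G2) and the classes. Suppose that $M'$ is the current extension and $w\in W_i$ is the next vector. Call a flat $H$ of $M'$ \emph{invariant} if $(H\cap A_i)+w=H\cap A_i$.

Any flat $H$ that contains $x$ and $x+w$ for some $x\in A_i$ is invariant. Indeed, let $y\in H\cap A_i$. If $\bar y\ne\bar x$, then $y+w=(y\circ x)\circ(x+w)\in H$. If $\bar y=\bar x$, take $u\in A_i$ in another class. Using the first case twice shows that $\{x,x+w,y,u\}$ spans $y+w$. Since $y+w\in\cl(F\cup\{x\})$, equation \eqref{mod} gives $y+w\in\cl(x,x+w,y)\subseteq H$.

By (G2), every flat of corank $2$ meets $A_i$. Hence the invariant hyperplanes form a linear subclass, and we use it to add $w$. Then $w$ is spanned by $F$ and by each pair $\{x,x+w\}\subseteq A_i$. It is not a loop, since some hyperplane contains $x$ but not $x+w$. So $\{x,x+w,w\}$ is a triangle for every $x\in A_i$.

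In the final extension, let $Q$ be the restriction to $\bigcup_i(V_i-\{0\})$. For distinct nonzero $w,w'\in W_i$ and $x\in A_i$, we have
\[w+w'\in\cl(x,w,w')\cap\cl(F)=\cl(w,w').\]
All other sums have been dealt with, so $Q$ is a loopless quotient of the $t$-sum with spaces $V_i$. By (G1) and Lemma~\ref{split}(c), each $z\in F$ lies on a line through some pair $x,x+w$ in one class. This line meets $\cl(F)$ in a single point, so $z$ is parallel to $w$. Identifying each $z$ with such a $w$ makes $M$ a spanning restriction of $Q$, and (M2) and (M3) hold.

Finally, suppose that a nonsingular element $w\in W_i$ is not in $M$. A transversal $T$ of a $t$-claw over $F$ has one element of each type; let $x$ be its element of type $i$. The independent set $T\cup\{x+w\}$ spans a further element $u$ of $M$. If $u\in F$, then $u$ is parallel to $w$ by \eqref{mod}, a contradiction. So $u=y+w'$ for some $y\in T$ and $w'\in\cl_Q(F)$. Now \eqref{mod} gives $w'\in\cl_Q(w)$, so $w'=w$ and $u=x+w$, again a contradiction. This proves (M1).
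\end{proof}

\section{Frames}

Our next aim is a contraction in which every flat of bounded rank lies in a flat with an economical model. In this section and the next, let
\[R=8t^3,\qquad k=17t^3,\qquad L=8kt,\]
so that $k+L+2t\le155t^4$.

Let $Y$ be a flat of $M\in\cM_t$. A \emph{frame over $Y$} is a flat $G\supseteq Y$ such that $\si((M|G)\con Y)$ is a $t$-sum whose components all have rank at least $k$. The corresponding sets $A_1,\dots,A_t$, which partition $G-Y$, are the \emph{limbs} of $G$. Two elements in different limbs form a $2$-claw, by Lemma~\ref{split}(a).

By Lemma~\ref{triangle}, $Y$ is a good flat of $M|G$. So $(M|G,Y)$ has a model $(P,Q)$, which we call a \emph{model of the frame}. The \emph{weight} of the frame is $\sum_i\dim W_i=r_P(\cl_Q(Y))$. It does not depend on the model, since the $Y$-classes in $A_i$ have size $|W_i|$. Every frame over $Y$ contains one of rank $r(Y)+kt$ with the same weight.

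For a flat $Y'\subseteq Y$, let $W_i(Y')$ be the subspace $(W_i\cap\cl_Q(Y'))\cup\{0\}$. By \eqref{mod}, the $Y'$-classes in $A_i$ are cosets of $W_i(Y')$. This has two consequences.
\begin{enumerate}[(F1)]
\item There is a frame over $Y'$ of weight $r_P(\cl_Q(Y'))$. Indeed, let $I$ be a basis of $(M|G)\con Y$. Then $\cl(Y'\cup I)$ meets every $Y$-class in $G$, by taking sums, and it is skew to $Y$ after contracting $Y'$. So it is such a frame.
\item Frames over $Y$ correspond to frames over the image of $Y$ in $\si(M\con Y')$. In passing to the contraction, the weight decreases by $r_P(\cl_Q(Y'))$.
\end{enumerate}

The following lemma is our source of frames.

\begin{lemma}\label{reduced}
Let $B\subseteq S$ be flats of $M\in\cM_t$, let $C_1,\dots,C_t$ be a claw over $S$, and let $G=S\cup\bigcup_iC_i$. Suppose that each hyperplane of $M|S$ containing $B$ splits exactly one $C_i$, and splits it into exactly two classes. Then $\si((M|G)\con B)$ is a $t$-sum, and the $B$-classes in $C_i$ form the complement of a hyperplane in its $i$th component.
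\end{lemma}
\begin{proof}
We may assume that $B=\varnothing$ and $G=E(M)$. Take a basis $I$ of $S$ and elements $y_i\in C_i$. Let $I_i$ be the set of $e\in I$ for which $\cl(I-e)$ splits $C_i$. The sets $I_i$ partition $I$, so the flats $G_i=\cl(I_i\cup\{y_i\})$ are mutually skew.

For $e\in I-I_i$ we have $C_i\subseteq\cl((I-e)\cup\{y_i\})$; intersecting these flats gives $C_i\subseteq G_i$. Similarly, any two elements of $C_i$ are separated by some $\cl(I-e)$, so $|C_i|\le2^{|I_i|}$. By Lemma~\ref{split}(c), each element of $S$ is on a line with some $y_i$ and another element of $C_i$. Hence $M$ is the direct sum of the $M|G_i$, and
\[|G_i|\le2|C_i|-1\le2^{r(G_i)}-1.\]
No $M|G_i$ has a $2$-claw, since $M\in\cM_t$. By the case $t=1$ of Theorem~\ref{old}, equality holds and $M|G_i$ is a binary projective geometry. Finally, $G_i-C_i=G_i\cap S$ is a hyperplane of it.
\end{proof}

\begin{lemma}\label{light}
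Let $M\in\cM_t$ be a nonempty matroid of rank $r\ge\tau m+155t^4$, where $m=\log|M|$. Then $M$ has a flat $F$ with $r(F)\le\theta m$ such that, in $N=\si(M\con F)$, each flat $Y$ with $0<r_N(Y)\le L$ has a frame over it of weight less than $r_N(Y)\log3$.
\end{lemma}
\begin{proof}
Call a flat $Y$ of $M$ \emph{heavy} if every frame over $Y$ has weight at least $r(Y)\log3=r(Y)/\theta$; this may hold vacuously. Take a longest chain $\varnothing=F_0\subset F_1\subset\dots\subset F_J$ of distinct heavy flats in which consecutive ranks differ by at most $L$, and let $F=F_J$. By maximality, (F1) and (F2), the assertion about frames holds. Suppose for a contradiction that $r(F)>\theta m$. Then $\theta m<r(F_h)\le\theta m+L$ for some $h\ge1$.

For a $t$-claw $\cK=(C_1,\dots,C_t)$ over a flat $S$, let
\[\Delta_j(S,\cK)=r(S)-\theta\log|C_j|-\sum_{i\ne j}\log|C_i|.\]
Call the pair $(S,\cK)$ \emph{sparse} if $\Delta_j(S,\cK)\ge k+L$ for all $j$.

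\begin{claim}
There is a sparse pair with $S\supseteq F_h$.
\end{claim}
\begin{subproof}
Take a greedy flag from $F_h$. By Lemma~\ref{greedy}, for each integer $\lambda\in[0,m]$, at most $t$ increments lie in $[2^\lambda,2^{\lambda+1})$. Since $r-r(F_h)>(t-1)(m+1)$, some such interval contains exactly $t$ increments. Take the largest such $\lambda$. These increments come from a $t$-claw $\cK$ over a flat $S$ of the flag, and $r(S)\ge r-t-(t-1)(m-\lambda)$. Therefore
\[\Delta_j(S,\cK)\ge r(S)-\tau(\lambda+1)\ge r-(t-1)m-\theta\lambda-2t\ge k+L.\qedhere\]
\end{subproof}

Suppose that a hyperplane $S'$ of $M|S$ splits two classes of $\cK$, or splits one class into at least three. Replace $S$ by $S'$, and each $C_i$ by a smallest $S'$-class inside it. The rank drops by one, but no $\Delta_j$ decreases, since $\theta\log3=1$ and $1+\theta>1$.

Starting from the pair in the claim, perform such steps with $S'\supseteq F_h$ for as long as possible, and call the result $(S^h,\cK^h)$. Continue with steps satisfying $S'\supseteq F_{h-1}$ to obtain $(S^{h-1},\cK^{h-1})$, and so on down to $(S^0,\cK^0)$. All these pairs are sparse, and their classes satisfy $C_i^{p-1}\subseteq C_i^p$. By Lemma~\ref{split}(b), Lemma~\ref{reduced} applies to $(S^p,\cK^p)$ with $B=F_p$. Let $G^p$ be the resulting flat, and let $s_i^p=r_{M\con F_p}(C_i^p)$ be the rank of the $i$th component of the resulting $t$-sum. Note that $s_i^{p-1}\le s_i^p+L$.

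We show by induction on $p$ that $s_j^p\ge k+L$ for all $j$. If $p\ge1$, then each $s_i^p\ge k$ by the induction hypothesis, so $G^p$ is a frame over the heavy flat $F_p$. In this case, and trivially when $p=0$, the $F_p$-classes in $C_i^p$ have a common size $2^{\omega_i}$, where $\theta\sum_i\omega_i\ge r(F_p)$. By Lemma~\ref{reduced},
\[\log|C_i^p|=\omega_i+s_i^p-1\qquad\text{and}\qquad r(S^p)=r(F_p)+\sum_i(s_i^p-1).\]
Hence
\[k+L\le\Delta_j(S^p,\cK^p)=r(F_p)-\theta\omega_j-\sum_{i\ne j}\omega_i+(1-\theta)(s_j^p-1)\le s_j^p,\]
which completes the induction. For $p=h$, the same identities give
\[\frac{1-\theta}{\theta}\,r(F_h)\le\sum_i\omega_i-r(F_h)=(1-\theta)\log|C_1^h|-\Delta_1(S^h,\cK^h)\le(1-\theta)m.\]
This contradicts $r(F_h)>\theta m$.
\end{proof}

\section{The Structure}

We now fit together the models of different frames.

\begin{theorem}\label{maintech}
If $M\in\cM_t$ is nonempty and has rank $r\ge\tau\log|M|+155t^4$, then $M$ has a good flat.
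\end{theorem}
\begin{proof}
Let $m$, $F$ and $N$ be as in Lemma~\ref{light}. Thus $r(N)>0$, and over each nonempty flat $Y$ of $N$ of rank at most $L$ there is a frame of weight less than $\frac85r_N(Y)$. The first three claims take place in $N$.

\begin{claim}\label{few}
In any model of a frame of $N$, the set of singular elements has rank less than $R$ in the quotient.
\end{claim}
\begin{subproof}
Suppose not, and let $j=8t$. By the pigeonhole principle, there are independent elements $w_1,\dots,w_j$ of one type $a$, and elements $w_l'\ne w_l$ of one type $b$, with $w_l'$ parallel to $w_l$. Choose $x\in A_a$ and $y\in A_b$. Let $Z$ be the flat of $N$ spanned by the independent sets
\[Z_a=\{x,x+w_1,\dots,x+w_j\}\quad\text{and}\quad Z_b=\{y,y+w_1',\dots,y+w_j'\}.\]
Then $r_N(Z)\le j+2$. So some frame over $Z$ has a model $(P',Q')$ in which $\hat Z=\cl_{Q'}(Z)$ satisfies
\[r_{P'}(\hat Z)<\tfrac85(j+2)\le\min(2j,\,2j+2-t).\]
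If $a=b$, then $Z$ contains the translate by $x$ of the linear span of the $w_l$ and $w_l'$. This has $4^j$ elements by Lemma~\ref{singular}, so $r_{P'}(\hat Z)\ge2j$, a contradiction.

Hence $a\ne b$. Let $X$ be the set of singular elements of $Q'$ in $\hat Z$, and let $\xi=r_{Q'}(X)$. Suppose that $u\in Z_a$ and $v\in Z_b$ have the same type in $P'$. Since $\{u,v\}$ is a claw of $N$, their sum in $P'$ is not an element of $N$, so it lies in $X$. Thus $u$ and $v$ have the same closure after contracting $X$.

Choose $I_a\subseteq Z_a$ and $I_b\subseteq Z_b$, each independent in $Q'\con X$ and of size at least $j+1-\xi$. By the last paragraph, a type of $P'$ that occurs in both sets occurs just once in each. After removing at most $t$ elements from $I_b$, the two sets share no type, so their union is independent in $P'\con X$. Lemma~\ref{singular} now gives $r_{P'}(\hat Z)\ge2\xi+2(j+1-\xi)-t=2j+2-t$, a contradiction.
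\end{subproof}

\begin{claim}\label{compare}
Let $G$ be a frame over $Y$, and let $(P',Q')$ be a model of a frame over a flat containing $G$. Then $G$ has weight $r_{P'}(\cl_{Q'}(Y))$. Moreover, for each type of $P'$, the elements of $G$ of that type have rank greater than $R$.
\end{claim}
\begin{subproof}
Start with $G^\circ=G$. Suppose that $\cl_{Q'}(G^\circ)-\cl_{Q'}(Y)$ contains a singular element $w$ of $Q'$. If $I$ is a basis of $(N|G^\circ)\con Y$, then some $Y\cup(I-e)$ does not span $w$; replace $G^\circ$ by the closure of this set in $N$. This lowers the rank of the set of singular elements spanned by $G^\circ$, and lowers the rank of one component of $\si((N|G^\circ)\con Y)$ by one. By~\ref{few}, the process stops within $R$ steps. Then all elements of $\cl_{Q'}(G^\circ)-\cl_{Q'}(Y)$ are nonsingular, and so lie in $G^\circ$. Also $\si((N|G^\circ)\con Y)$ is a $t$-sum with components of rank at least $k-R>R$.

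From here on, types and sums refer to $P'$. Two elements of $G^\circ$ in different limbs have different types, since otherwise their sum would be a third element on their line. As there are $t$ limbs and $t$ types, each limb has a single type within $G^\circ$, and every type occurs. This gives the second assertion.

For the first, it suffices to show that the $Y$-class of an element $u\in G^\circ-Y$ of type $\alpha$ is the coset $u+W'_\alpha(Y)$. The class contains this coset. If it contains an element $u'$ outside the coset, then it also contains $u+u'$. Take $v\in G^\circ$ in another class of the same limb. The sum of two elements from different classes of this limb lies in the third class of the triangle they determine. So $(v+u)+u'$ is in the class of $v$, whereas $v+(u+u')$ is not. This is a contradiction.
\end{subproof}

Let $Y$ be a flat of rank at most $6kt$. Any two frames over $Y$ of rank $r_N(Y)+kt$ span a flat of rank at most $L$, over which there is a frame. By~\ref{compare}, all frames over $Y$ therefore have the same weight $\omega(Y)$. If $Y$ is nonempty, then $r_N(Y)\le\omega(Y)<\frac85r_N(Y)$.

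By (F1), there is a frame $G_0$ over $\varnothing$ of rank $kt$. Among flats containing $G_0$ and of rank at most $6kt$, choose $B$ to maximize $\omega(B)-\frac95r_N(B)$. The maximum is at least $-\frac45kt$ and is less than $-\frac15r_N(B)$, so $r_N(B)<4kt$. Let $N_1=\si(N\con B)$. There is a frame over every flat of $N_1$ of rank at most $4kt$. Call a model \emph{simple} if it has no singular elements; its ground set is then the frame itself.

\begin{claim}\label{simple}
Every frame of $N_1$ has a simple model.
\end{claim}
\begin{subproof}
The frame comes from a frame $G$ of $N$ over a flat $Y\supseteq B$. Let $(P,Q)$ be a model of $G$. By~\ref{compare} applied to $G_0$, each $W_i(B)$ has rank greater than $R$ in $Q$. So by~\ref{few}, every nontrivial coset of $W_i(B)$ in $V_i$ contains a nonsingular element, and hence meets $G$.

These cosets are the parallel classes of $Q\con\cl_Q(B)$. Indeed, each coset lies in one parallel class, and we already know the assertion for cosets inside the limbs. Suppose that two different cosets in $\cl_Q(Y)$ are parallel. Then $B$, together with an element of $G$ in one of them, spans a flat $B'\subseteq Y$ with $r_N(B')=r_N(B)+1$. By (F1) we have $\omega(B')\ge\omega(B)+2$, contrary to the choice of $B$.

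Thus the spaces $V_i/W_i(B)$, their subspaces $W_i/W_i(B)$, and the matroid $\si(Q\con\cl_Q(B))$ form the required model.
\end{subproof}

\begin{claim}\label{agree}
In $N_1$, take a simple model of a frame $G$ over $Y$, and a simple model of a frame over a flat containing $G$. The two models partition $G$ into types in the same way, and they give the same sums on $G$.
\end{claim}
\begin{subproof}
As in~\ref{compare}, each limb of $G$ has a single type in the second model, and these types are distinct. Now use the first model, and let $u\in G-Y$ and $x\in G-\{u\}$ have the same type. The line through them is exactly $\{u,x,u+x\}$. If $x$ lies in another class of the same limb, this holds because the line is skew to $Y$. Otherwise the line meets $Y$ in just one element $w$, and each of its elements other than $u$ and $w$ has the form $u+w'$ with $w'$ in both $Y$ and the line.

At least two elements of this line lie in the limb of $u$. They have the same type in the second model, so the third element is their sum there too. Thus the models agree on all types, and on all sums with a summand outside $Y$. For distinct $x,y\in Y$ of the type of $u$, we use $x+y=(x+u)+(y+u)$.
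\end{subproof}

Call a frame of $N_1$ \emph{small} if it has rank at most $kt+t+2$, and fix a simple model of each. Any $t+2$ elements lie in a small frame. Any two small frames span a flat of rank at most $4kt$, so by~\ref{agree} their models agree on common elements. Hence `having the same type' is a well-defined equivalence relation on $E(N_1)$ with exactly $t$ classes, and addition is well defined within each class. The axioms of a binary vector space involve at most three elements at a time. Therefore $N_1$ is a quotient of a $t$-sum.

Let $F^*$ be the flat of $M$ with $\si(M\con F^*)=N_1$. We check that it is good. Any frame supplies a $t$-claw, giving (G1). Each type has rank at most $\log(|M|+1)\le m+1$ in $N_1$, so
\[r(E(M)-A_i)\le\theta m+4kt+(t-1)(m+1)\le r-3,\]
giving (G2).

For (G3), let $x,y\in A_i$ with $\bar x\ne\bar y$, and take a small frame $G$ over $Y=\cl_{N_1}(\bar x,\bar y)$. Let $w\in Y$ and $v\in G-Y$ have type $i$, and extend $v$ to a transversal $T$ of the limbs. By \eqref{mod} and the simplicity of the model, $\cl_{N_1}(T\cup\{w\})=T\cup\{w,v+w\}$. So Lemma~\ref{triangle} applies to every such triangle $\{v,w,v+w\}$. Now choose $u\in A_i$ with $\bar u\in G-Y$. That lemma gives $x'\in\cl_M(u,x)$ in the class $\bar u+\bar x$, and $y'\in\cl_M(u,y)$ in the class $\bar u+\bar y$. It then gives $z\in\cl_M(x',y')$ in the class $\bar x+\bar y$. Finally,
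\[z\in\cl_M(u,x,y)\cap\cl_M(F^*\cup\{x,y\})=\cl_M(x,y).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{maintech} and Lemma~\ref{lift}, $M$ is a $d$-projection of a $t$-sum whose spaces satisfy $|V_i|\le2|A_i|\le2|M|$. Thus $r+d\le t(\log|M|+1)$. Since $r\ge\tau\log|M|+t$, we get $d\le(1-\theta)\log|M|$.
\end{proof}

\section{The Exact Bound}

To treat the range $r\ge35dt$, we need a second way to find a good flat, with constants independent of $t$. Let $\psi$ be the piecewise linear function agreeing with $2^x$ at all integers, and let $\phi$ be its inverse. Then $\psi$ is convex, $\phi$ is concave, $\phi(2x)=\phi(x)+1$, and
\[f(s,t)+t=t\psi(s/t).\]
Also $\phi(xy)\ge\phi(x)+\phi(y)$. To see this, scale so that $x=1+a$ and $y=1+b$ with $a,b\in[0,1]$, and note that $\psi(a+b)=\max(1+a+b,2a+2b)\le xy$.

For a $t$-claw $\cK$ over a flat $F$ of $M\in\cM_t$, let $\val(\cK)=\sum_{C\in\cK}\phi(|C|)$. The \emph{excess} of $F$ is the minimum of $\val(\cK)-r(F)$ over all such $\cK$, or $\infty$ if there are none. Given a flat $F'\subseteq F$, let $\cK''$ be the image of $\cK$ in $\si(M\con F')$, and let $\cK'$ consist of a smallest $F'$-class from each member of $\cK$. Then
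\begin{equation}\label{super}
\val(\cK)\ge\val(\cK')+\val(\cK'').
\end{equation}
So the excess of $F$ is at least the excess of $F'$ plus the excess of the image of $F$ in $\si(M\con F')$. Points have nonnegative excess by Lemma~\ref{split}(b). Hence excess is nonnegative, and is nondecreasing under inclusion.

Call a flat \emph{bad} if it is a line with at least four points, or a plane that contains a four-element circuit and is not a Fano plane.

\begin{lemma}\label{bad}
A bad flat $X$ of a matroid $M\in\cM_t$ has excess at least $\frac14$.
\end{lemma}
\begin{proof}
Let $\cK$ be a $t$-claw over $X$. Lemma~\ref{split}(c) gives $\sum_{C\in\cK}(|C|-1)\ge|X|$, so $\val(\cK)\ge\phi(|X|+1)$ by concavity. Since $\phi(5)=2\frac14$ and $\phi(10)=3\frac14$, this handles lines, planes containing a bad line, and planes with at least nine points. A plane with fewer than nine points, all of whose lines have three points, is a Fano plane. So we may assume that $X$ is a plane with a two-point line $\{a,b\}$.

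Choose one $\{a,b\}$-class inside each member of $\cK$. At least two of them have more than one element, since $t-1$ singletons would form a $(t+1)$-claw with $a$ and $b$. Let $c\notin\{a,b\}$ belong to a four-element circuit in $X$. Contracting $c$ makes no two elements of a chosen class parallel, and it turns $X$ into a line with at least three points. So the image $\cK''$ of $\cK$ in $\si(M\con c)$ has at least two members that are not singletons, and $\sum_{C\in\cK''}(|C|-1)\ge3$. Hence $\val(\cK'')\ge\phi(3)+\phi(2)=\frac52$, and $\val(\cK)\ge\frac72$ by \eqref{super}.
\end{proof}

\begin{lemma}\label{uniform}
Let $d\ge1$ and $r\ge35dt$. If $M\in\cM_t$ has rank $r$ and $|M|\le f(r+d,t)$, then $M$ has a good flat.
\end{lemma}
\begin{proof}
Starting with $M$, repeatedly contract a bad flat and simplify.

\begin{claim}
This process stops after at most $4d$ steps.
\end{claim}
\begin{subproof}
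Otherwise, the first $4d+1$ steps give a nonempty flat of rank $\rho\le12d+3$ and excess at least $\gamma=d+\frac14$. Take a greedy flag from it, with increments $c_1,\dots,c_{r'}$, where $r'=r-\rho$. Note that $\floor{r'/t}\ge20d\ge\rho+\gamma+3$. For $p\le0$, put $c_p=2^{\floor{(p-1)/t}}$; these extra terms sum to $t$. For $p\le r'-t$, let $\Phi_p=\sum_{j=1}^t\phi(c_{p+j})$.

We show by induction that for $0\le p\le r'-t$,
\[\Phi_p\ge p+\min(\rho+\gamma,\phi(c_{p+1})).\]
This is clear for $p=0$. If $c_{p+t}<2c_{p+1}$, then Lemma~\ref{greedy} and the bound on the excess give $\Phi_p\ge p+\rho+\gamma$. Otherwise $\Phi_p\ge\Phi_{p-1}+1+\phi(c_{p+1})-\phi(c_p)$, and the induction hypothesis suffices.

Since $\phi(c_{p+1})\ge\floor{p/t}$, we get $\Phi_p\ge p+\min(\rho+\gamma,\floor{p/t})$. This also holds for $p<0$, where $\Phi_p\ge p$. Thus $\Phi_{r'-\ell t}\ge r+\gamma-\ell t-\delta_\ell$ for all $\ell\ge1$, where $\delta_\ell=\max(\ell-3,0)$. Using convexity twice, together with $\sum_\ell2^{-\ell}\delta_\ell=\frac14$, we obtain
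\begin{align*}
|M|+t&>\sum_{p\le r'}c_p\ge\sum_{\ell\ge1}t\psi(\Phi_{r'-\ell t}/t)\ge\sum_{\ell\ge1}2^{-\ell}\,t\psi\Big(\frac{r+\gamma-\delta_\ell}{t}\Big)\\
&\ge t\psi\Big(\frac{r+d}{t}\Big)=f(r+d,t)+t,
\end{align*}
a contradiction.
\end{subproof}

So there is a flat $F$ with $r(F)\le12d$ such that $N=\si(M\con F)$ has no bad flat. The lines of $N$ have at most three points, and any two intersecting triangles span a Fano plane. Hence being equal or lying in a common triangle is an equivalence relation. Each of its classes, with a zero adjoined, is a binary vector space whose addition is given by the triangles. We call these classes types. Every circuit of $N$ with at most four elements lies within one type.

A simple matroid with no $t$-claw and at most $f(y,t)$ elements has rank at most $y-a$, where $a=\floor{y/t}$. This is trivial for $t=1$. For $t\ge2$ it follows from Theorem~\ref{old}, because
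\[f(y,t)=f(y-a,t-1)+2^a-1<f(y-a+1,t-1).\]
Taking $y=r+d$, we see that every simple minor of $N$ with no $t$-claw has rank at most $r-34d$. In particular, $N$ has a $t$-claw $K$, and there is a $t$-claw over each line of $N$.

The elements of $K$ have distinct types; we show that there are no other types. Every $K$-class of $N$ has at least two elements, so
\[|\si(N\con K)|\le\tfrac12(f(r+d,t)-t)=f(r+d-t,t).\]
For $z\in E(N)$, the matroid $N\con(K\cup\{z\})$ has rank at least $r-12d-t-1>r-t-34d+1$. By the case $y=r+d-t$ above, there is a $t$-claw over $\cl_N(K\cup\{z\})$. Lemma~\ref{split}(c) then shows that $K\cup\{z\}$ meets at most $t$ types.

Thus $N$ is a quotient of a $t$-sum, and (G1) holds. Deleting one type leaves no $t$-claw, so $r(E(M)-A_i)\le12d+r-34d$, giving (G2). For (G3), let $D$ be a triangle of $N$. Take a transversal of a $t$-claw over $D$, and remove its element of the same type as $D$ to obtain a set $T$. For $v\in T$, the set $D\cup\{v\}$ is a flat, since otherwise a circuit of size at most four would meet two types. By \eqref{mod}, $D\cup T$ is a flat, and Lemma~\ref{triangle} applies.
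\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{exact}]
We may assume that $|M|\le f(r+d,t)$, and hence that $\log|M|\le(r+d)/t+t$. Then $M$ has a good flat, by Lemma~\ref{uniform} under the first condition on $r$, and by Theorem~\ref{maintech} under the second. Take a model $(P,Q)$. By hypothesis, $e=r(P)-r\ge d$.

Let $v_i=\dim V_i$, and let $x_i$ be the dimension of the span in $V_i$ of the singular elements of type $i$. By (M2) and Lemma~\ref{singular},
\begin{equation}\label{constraints}
0\le x_i<v_i,\qquad\sum_iv_i=r+e,\qquad\sum_ix_i\le2e,\qquad e\ge d.
\end{equation}
By (M1), $|M|\ge\sum_i(2^{v_i}-2^{x_i})$. While $\sum_ix_i>2d$, choose $i$ with $x=x_i$ largest, and decrease each of $x_i$, $v_i$ and $e$ by one. Then decrease some positive $x_j$ by one, if there is any. This preserves \eqref{constraints}. The first change lowers $\sum_i(2^{v_i}-2^{x_i})$ by at least $2^{x-1}$, and the second raises it by at most $2^{x-1}$. We end with $\sum_ix_i\le2d$, and then
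\[|M|\ge\sum_i(2^{v_i}-1)-\sum_i(2^{x_i}-1)\ge f(r+d,t)-(4^d-1).\qedhere\]
\end{proof}

\section{Examples}\label{s:examples}

We first complete the proof of Theorem~\ref{exact} by attaining its bound. Under either condition on $r$, a largest component of $M_{r+d,t}$ has rank $v>2d$. Replace this component by the matroid represented over $\GF(4)$ by the vectors
\[\{(x,y):x\in\GF(2)^{v-2d}-\{0\},\ y\in\GF(4)^d\}.\]
This matroid is simple, has rank $v-d$, and has $2^v-4^d$ elements. It has no $2$-claw. Indeed, if $x\ne x'$, then the line through $(x,y)$ and $(x',y')$ contains their sum. If $x=x'$, it contains $(x,y+\zeta(y+y'))$ for each $\zeta\in\GF(4)$.

The resulting matroid lies in $\cM_t$, has rank $r$, and has $f(r+d,t)-4^d+1$ elements. Fixing $x$ gives a set of $4^d$ elements of rank $d+1$. In an $e$-projection of a $t$-sum, a set of rank $d+1$ has fewer than $2^{d+1+e}$ elements. So our matroid is not an $e$-projection for any $e<d$, as required.

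Finally, we show that the constant $\theta$ is the right one. Fix $t$, let $b$ be large, and let $M$ be the direct sum of $\AG(b,3)$ and $t-1$ binary projective geometries of rank $\ceil{b\log3}$. Then $M\in\cM_t$. Its size $n$ satisfies $3^b\le n\le2t\cdot3^b$, and its rank $r$ satisfies $\tau b\log3\le r\le\tau b\log3+t$. In particular, $n\le2t\cdot2^{r/\tau}$.

Suppose that $M$ is an $e$-projection of a $t$-sum with $4^e\le n^{3/4}$. At least $3^b/t$ elements of the affine geometry have the same type. Among these we can greedily choose linearly independent $x,y,z$ whose seven nonzero sums are all nonsingular, since each choice has to avoid at most $4(n^{3/4}+1)$ elements. These seven elements lie in the affine geometry, and the sum of any two is the third point of their line. In ternary coordinates, the third point of the line through $p$ and $q$ is $-p-q$. Associativity therefore gives $x+y-z=-x+y+z$ in these coordinates, so $x=z$, a contradiction.

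Since $2(1-\theta)<\frac34$, the conclusion of Theorem~\ref{main} fails for $M$. Now let $d$ be least with $f(r+d,t)\ge2n$. Then $d=(1-\theta)\log n+O_t(1)$, so $4^d\le n^{3/4}$ for large $b$, and the bound of Theorem~\ref{exact} also fails for $M$. Here $(1-\theta)r=\tau d+O_t(1)$, so the second condition in that theorem is best possible up to its additive term.

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{crapo}
H. H. Crapo, Single-element extensions of matroids, \emph{J. Res. Nat. Bur. Standards Sect. B} 69B (1965), 55--65.

\item\label{ge}
W. Ge, Unavoidable flats in matroids excluding a uniform minor. arXiv:2610.41096

\item\label{gkn}
J. Geelen, M. E. Kroeker, P. Nelson, Unavoidable flats in $\GF(q)$-representable matroids. arXiv:2610.22135

\item\label{gn1}
J. Geelen, P. Nelson, On minor-closed classes of matroids with exponential growth rate. arXiv:1110.6668

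\item\label{gn2}
J. Geelen, P. Nelson, The densest matroids in minor-closed classes with exponential growth rate. arXiv:1410.7676

\item\label{kahn}
J. Kahn, Locally projective-planar lattices which satisfy the bundle theorem, \emph{Math. Z.} 175 (1980), 219--247.

\item\label{cf}
P. Nelson, K. Nomoto, The structure of claw-free binary matroids. arXiv:1807.11543

\item\label{nn}
P. Nelson, S. Norin, The smallest matroids with no large independent flat, \emph{Electron. J. Combin.} 28(1) (2021), \#P1.31.

\item\label{oxley}
J. G. Oxley, Matroid Theory, second edition, \emph{Oxford University Press} (2011).
\end{list}

\end{document}
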